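# Binary Sidon sets miss the counting bound by an unbounded amount

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $s(t)$ be the largest size of a Sidon set in $\mathbb F_2^t$. Counting pairwise sums gives $s(t)\le 2^{(t+1)/2}+\frac12$, and previous improvements save only a bounded amount. We prove that $s(t)<2^{(t+1)/2}-t/1000$ for every $t\ge 10^4$. For $t\equiv3\pmod 4$, $t\ge15$, we prove that $s(t)\le 2^{(t+1)/2}-2^{(t-7)/4}$. This gives new nonexistence results for linear codes of minimum distance 5 and new lower bounds on the nonlinearity of APN functions.

## 1. Introduction

A set $S\subseteq\mathbb F_2^t$ is *Sidon* if no four distinct elements of $S$ sum to zero. Equivalently, the sums of its two-element subsets are distinct. Hence $\binom{|S|}2\le 2^t-1$, and the maximum size $s(t)$ is at most $2^{(t+1)/2}+\frac12$.

### Previous results

To our knowledge, the best general upper bounds are the following.

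* Brouwer and Tolhuizen [3] proved $s(t)\le 2^{(t+1)/2}-2$ for odd $t\ge7$.
* Czerwinski and Pott [4] proved $s(t)\le\lfloor 2^{(t+1)/2}+\frac12\rfloor-\lambda_t$ for even $t\ge 6$, with an explicit $\lambda_t\in\{0,1,2\}$.
* Thornburgh [8] proved, for $t\ge6$, that $s(t)$ is less than the smallest integer congruent to $2$ modulo $6$ that exceeds $\sqrt{2^{t+1}-8}-2$. In particular, $s(t)\le 2^{(t+1)/2}-3$ for $t\equiv3\pmod4$, $t\ge7$.

Each of these bounds is larger than $2^{(t+1)/2}-4$.

More is known for the special Sidon sets that are hyperplane sections of graphs of almost perfect nonlinear (APN) functions $F:\mathbb F_2^\nu\to\mathbb F_2^\nu$. For $\nu\ge5$, Beierle and Kölsch [1] proved that the nonlinearity satisfies $\mathrm{NL}(F)\ge3$, and that $\mathrm{NL}(F)\ge 2^{\nu/2-3}+1$ if $\nu$ is even. They also improve the first bound for those odd $\nu$ for which $2^{\nu/2}$ is close to a multiple of a large power of two.

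### New results

Our main theorem gives a saving that tends to infinity, with no condition on the residue class of $t$.

**Theorem 1.** For every $t\ge10^4$,
$$s(t)<2^{(t+1)/2}-\frac t{1000}.$$

In one residue class we obtain an exponentially large saving.

**Theorem 2.** If $t\equiv3\pmod4$ and $t\ge15$, then
$$s(t)\le 2^{(t+1)/2}-2^{(t-7)/4}.$$

Theorem 2 improves on [8] in every dimension to which it applies. For example, it gives $s(15)\le252$, $s(19)\le1016$ and $s(23)\le4080$, in place of $253$, $1021$ and $4093$. The constants in Theorem 1 are not optimised. Neither theorem changes the leading term $2^{(t+1)/2}$.

**Corollary 3.**

(a) A binary linear $[\ell,\ell-t]$ code of minimum distance at least $5$ satisfies $\ell+1<2^{(t+1)/2}-t/1000$ if $t\ge10^4$. It satisfies $\ell+1\le2^{(t+1)/2}-2^{(t-7)/4}$ if $t\equiv3\pmod4$ and $t\ge15$. In particular, there is no $[252,237,5]$ code.

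(b) An APN function $F:\mathbb F_2^\nu\to\mathbb F_2^\nu$ satisfies $\mathrm{NL}(F)>(2\nu-1)/1000$ if $\nu>5000$. It satisfies $\mathrm{NL}(F)\ge2^{\nu/2-2}$ if $\nu\ge8$ is even.

*Proof.* Both reductions are standard [4, 5]. In (a), the columns of a parity check matrix together with $0$ form a Sidon set of size $\ell+1$ in $\mathbb F_2^t$. In (b), the graph of $F$ is Sidon, and some affine hyperplane of $\mathbb F_2^{2\nu}$ contains $2^\nu-\mathrm{NL}(F)$ of its points. So $\mathrm{NL}(F)\ge2^\nu-s(2\nu-1)$. ∎

Part (b) shows that the nonlinearity of APN functions tends to infinity in odd dimensions as well. In even dimensions it asymptotically doubles the bound of [1].

### Methods

If $S$ nearly attains the counting bound, its character sums are close to $\pm\sqrt{|S|}$ in mean square. For Theorem 1 we upgrade this to a uniform estimate on a subspace of small index. The main tool is a rigidity lemma (Lemma 5), which is in the spirit of optimal testing of Reed–Muller codes [2] but has a direct fourth moment proof. We finish with a divisibility argument of the kind used by Delsarte [6] and Ward [9].

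Theorem 2 starts from Nyberg's parity argument [7], averaged over subspaces. Beierle and Kölsch [1] used this averaging for partial graphs of functions. We apply it to arbitrary Sidon sets, and we gain a factor of two by replacing Parseval's identity with a sharper inequality (Lemma 6).

## 2. Notation

Let $G=\mathbb F_2^t$, $N=2^t$ and $\chi_x(\xi)=(-1)^{x\cdot\xi}$. For $\phi:G\to\mathbb R$, write $\mathbb E\phi$ for its mean, $\|\phi\|_p^p=\mathbb E|\phi|^p$, and $\hat\phi(x)=\mathbb E(\phi\chi_x)$. Thus $\phi=\sum_x\hat\phi(x)\chi_x$ and $\|\phi\|_2^2=\sum_x\hat\phi(x)^2$.

For a nonempty Sidon set $S$ of size $n$, put
$$H=G\setminus(S+S),\qquad h=|H|=N-1-\binom n2,\qquad f=\sum_{s\in S}\chi_s,\qquad b=\sum_{x\in H}\chi_x .$$
Then $\mathbb Ef^2=n$, $\mathbb Eb=0$ and $\mathbb Eb^2=h$. The Sidon property gives $f^2=n+2\sum_{x\in (S+S)\setminus\{0\}}\chi_x$. Therefore
$$f(\xi)^2=n-2-2b(\xi)\qquad(\xi\ne0).\tag{1}$$

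## 3. Sums over random flats

Let $d\ge2$ and $D=2^d$. Choose $\xi_0,\dots,\xi_d\in G$ and $y\in\mathbb F_2^d$ independently and uniformly. Define
$$Z_d(\phi)=\sum_{v\in\mathbb F_2^d}(-1)^{y\cdot v}\,\phi(\xi_0+v_1\xi_1+\dots+v_d\xi_d),$$
and let $B=\{x\in G: x\cdot\xi_i=y_i\text{ for }1\le i\le d\}$. Expanding $\phi$ in characters gives
$$Z_d(\phi)=D\sum_{x\in B}\hat\phi(x)\chi_x(\xi_0).\tag{2}$$
In particular, $Z_d(f)\in D\mathbb Z$. Note also that $Z_d(g)$ is even whenever $g$ takes odd integer values.

**Lemma 4.** Put $\sigma^2=D\|\phi\|_2^2$. Then $\mathbb EZ_d(\phi)^2=\sigma^2$ and
$$\mathbb EZ_d(\phi)^4\le\sigma^2\Big(\|\phi\|_\infty^2+3\sigma^2+D^2\max_x\hat\phi(x)^2\Big).$$

*Proof.* Expand the powers and average over $y$. Only tuples of vectors $v$ with sum zero survive. This gives the second moment.

A zero-sum quadruple consists of four equal vectors, of two different pairs of equal vectors, or of four distinct vectors. Any three distinct vectors $v$ are affinely independent, so the corresponding points of $G$ are independent and uniform. In the last case, the fourth point is the sum of the other three. Hence
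$$\mathbb EZ_d(\phi)^4=D\|\phi\|_4^4+3D(D-1)\|\phi\|_2^4+D(D-1)(D-2)\sum_x\hat\phi(x)^4,$$
and the bound follows. ∎

**Lemma 5 (rigidity).** Suppose that $\|\phi\|_\infty\le\frac12$, that $D\|\phi\|_2^2<\frac1{16}$, and that $Z_d(\phi)$ is always an integer. Then $\hat\phi(x)\in D^{-1}\mathbb Z$ for every $x$.

*Proof.* Consider decompositions $\phi=\psi+w+\omega$ in which $\hat\psi$ takes values in $D^{-1}\mathbb Z$ and $w$ takes values in $\mathbb Z$. Define the cost of such a decomposition to be
$$\|\omega\|_2^2+\frac1{2D}\sum_x|\hat\psi(x)|.$$
The choice $\psi=w=0$ has cost $\|\phi\|_2^2$, and only finitely many decompositions cost at most this much. Take one of minimum cost.

We have $\|\omega\|_\infty\le\frac12$, since otherwise changing one value of $w$ lowers the cost. We also have $|\hat\omega(x)|\le\frac3{4D}$ for all $x$. Otherwise, moving $\pm\chi_x/D$ from $\omega$ to $\psi$ lowers the first term by $2|\hat\omega(x)|/D-1/D^2>1/(2D^2)$, and raises the second by at most $1/(2D^2)$.

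By (2), $Z_d(\psi)$ is an integer. So $Z_d(\omega)$ is an integer, and $Z_d(\omega)^2\le Z_d(\omega)^4$. With $\sigma^2=D\|\omega\|_2^2<\frac1{16}$, Lemma 4 gives
$$\sigma^2\le\sigma^2\Big(\frac14+3\sigma^2+\frac9{16}\Big).$$
The bracket is less than $1$, so $\omega=0$.

Finally, the cost bound gives $\|\psi\|_\infty\le\sum_x|\hat\psi(x)|\le2D\|\phi\|_2^2<\frac18$. Thus $|w|=|\phi-\psi|<1$ everywhere. Hence $w=0$ and $\phi=\psi$. ∎

## 4. Proof of Theorem 1

Let $t\ge10^4$ and $\kappa=t/1000\ge10$. Suppose that $S$ is a Sidon set of size $n\ge\sqrt{2N}-\kappa$. After a translation we may assume $0\notin S$. Since $2h\le(n+\kappa)^2-n^2+n$, we have
$$h\le(\kappa+1)n\le1.1\,\kappa n.\tag{3}$$

Choose $D=2^d$ so that $L=n/D$ satisfies $\frac12\ln n<L\le\ln n$. As $n\ge2^{t/2}$,
$$L>173\kappa.\tag{4}$$
Put $r=\sqrt{n-2}$ and $\theta=D/r$. Let $p$ be an integer nearest to $\theta$, and put
$$\rho=D/p .$$

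We have $n\ge2^{5000}$, $|n-\sqrt{2N}|\le\kappa\le\ln n$ and $\theta\ge\sqrt n/\ln n$. So the ratios $n^2/(2N)$, $r/\sqrt n$, $p/\theta$ and $\rho/\sqrt n$ are all within $10^{-6}$ of $1$, and $\kappa<10^{-6}\sqrt n$. We use these facts without comment in numerical estimates.

### Step 1. The function $|f|$ is close to $\rho$ in mean square

Let $g_0=\pm1$ be the sign of $f$, chosen arbitrarily where $f=0$, and let $e_0=f-rg_0$. By (1), $|e_0|=\big||f|-r\big|\le2|b|/r$ away from $0$. Also $|e_0(0)|\le n$. Hence
$$\|e_0\|_2^2\le\frac{4h}{r^2}+\frac{n^2}N\le5\kappa.\tag{5}$$

We will show that $\theta$ is very close to $p$. In the random experiment of Section 3, let $T=S\cap B$ and $M=\sum_{s\in T}\chi_s(\xi_0)$. By (2),
$$\theta M=Z_d(f)/r=Z_d(g_0)+Z_d(e_0)/r .$$
Since $Z_d(g_0)$ is even, Lemma 4 and (5) give
$$\mathbb E\big(1-\cos\pi\theta M\big)\le\frac{\pi^2}{2r^2}\,\mathbb EZ_d(e_0)^2\le\frac{25\kappa}L.\tag{6}$$

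Any $j$ linearly independent vectors all lie in $B$ with probability $D^{-j}$. Two distinct elements of $S$ are linearly independent, so $|T|$ has mean $L$ and variance at most $L$. By Chebyshev's inequality, $\Pr(|T|<L/2)\le4/L$.

A minimal linearly dependent subset of $S$ has some size $j\ge3$, has sum zero, and lies in $B$ with probability at most $D^{1-j}$. There are at most $2n^{j-2}/j!$ zero-sum $j$-subsets of $S$. Indeed, in any ordering, the first $j-2$ elements determine the last two up to order, by the Sidon property. Therefore
$$\Pr(T\text{ is linearly dependent})\le\sum_{j\ge3}\frac{2n^{j-2}}{j!\,D^{j-1}}\le\frac{2\exp(L)}{nL}\le\frac2L .$$

So with probability at least $1-6/L>0.99$, the set $T$ is linearly independent and $|T|\ge L/2$. Condition on such a $T$. As $T$ does not depend on $\xi_0$, the signs $\chi_s(\xi_0)$ for $s\in T$ are independent and uniform. With $\delta=|\theta-p|\le\frac12$, the conditional mean of $\cos\pi\theta M$ is
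$$(\cos\pi\theta)^{|T|}\le(\cos\pi\delta)^{|T|}\le\exp(-\tau),\qquad\text{where }\tau=\pi^2\delta^2L/4 .$$
Now (6) and (4) give $1-\exp(-\tau)\le25.3\kappa/L<0.15$. Hence
$$\tau\le\frac{1-\exp(-\tau)}{\exp(-\tau)}\le\frac{30\kappa}L,$$
and so $\delta^2L^2\le12.2\kappa$. Since $|\rho-r|=r\delta/p\le(\theta/p)L\delta$, we obtain
$$(\rho-r)^2\le13\kappa.\tag{7}$$

Put $z=|f|-r$. Then $\mathbb Ez^2\le5\kappa$ and $2r\,\mathbb Ez+\mathbb Ez^2=\mathbb Ef^2-r^2=2$, so $|\mathbb Ez|\le5\kappa/(2r)$. Consequently
$$\mathbb E(|f|-\rho)^2=\mathbb Ez^2+2(r-\rho)\mathbb Ez+(r-\rho)^2\le19\kappa.\tag{8}$$

### Step 2. The error has discrete Fourier coefficients

Let $g(\xi)$ be an odd integer nearest to $f(\xi)/\rho$, and put
$$e=f-\rho g .$$
Then $|e|\le\rho$, and $\|e\|_2^2\le19\kappa$ by (8).

We apply Lemma 5 to $\phi=e/(2\rho)$, with $d+1$ in place of $d$. We have $Z_{d+1}(f)\in2D\mathbb Z=2\rho p\mathbb Z$, and $Z_{d+1}(g)$ is even. So $Z_{d+1}(\phi)$ is an integer. Moreover $\|\phi\|_\infty\le\frac12$ and
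$$2D\|\phi\|_2^2\le\frac{19\kappa D}{2\rho^2}\le\frac{10\kappa}L<\frac1{16}.$$
Lemma 5 gives
$$\hat e(x)\in\frac\rho D\,\mathbb Z\qquad\text{for all }x\in G.\tag{9}$$

### Step 3. The error is uniformly small

If $a$ is real and $j$ is an odd integer nearest to $a$, then
$$|2(a-j)-a(a^2-1)|\le2(a^2-1)^2.\tag{10}$$
To see this, assume $a\ge0$ by symmetry. If $j=1$, the left side is $(a-1)^2(a+2)$, and $a+2\le2(a+1)^2$. Otherwise $a=0$ or $a\ge2$. For $a=0$ equality holds. For $a\ge2$ the left side is at most $2+a(a^2-1)\le2(a^2-1)^2$.

Put $\Delta=r^2-\rho^2$. By (7), $\Delta^2\le53\kappa n$, and in particular $|\Delta|\le3\kappa\sqrt n$. Define
$$R=2\rho^2e-f\cdot(\Delta-2b).$$
Away from $0$ we have $f^2-\rho^2=\Delta-2b$ by (1). So (10), with $a=f/\rho$, gives $|R|\le2(\Delta-2b)^2/\rho$ there. By (3),
$$\mathbb E(\Delta-2b)^2=\Delta^2+4h\le58\kappa n,\qquad |R(0)|\le2\rho^3+n|\Delta|+2nh\le3\kappa n^2 .$$
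It follows that $\mathbb E|R|\le117\kappa\sqrt n$.

The Fourier coefficient of $fb$ at $x$ is $u(x)=|(x+S)\cap H|$. Thus $\hat R=2\rho^2\hat e-\Delta1_S+2u$. Since $|\hat R(x)|\le\mathbb E|R|$,
$$|\rho^2\hat e(x)+u(x)|\le60\kappa\sqrt n\qquad\text{for all }x.\tag{11}$$

Let $X=\{x:\hat e(x)\ne0\}$. For $x\in X$, (9) and (4) give $\rho^2|\hat e(x)|\ge\rho^3/D\ge170\kappa\sqrt n$. By (11),
$$u(x)\ge\tfrac12\rho^2|\hat e(x)|\ge85\kappa\sqrt n\qquad(x\in X).\tag{12}$$

Put $U=\sum_{x\in X}u(x)$. For $w\in H$, let $c(w)$ be the number of $x\in X$ with $w\in x+S$. Then $\sum_w c(w)=U$. Translates of $S$ by distinct elements share at most two points, so $\sum_wc(w)(c(w)-1)\le2|X|^2$. By (12), $|X|\le U/(85\kappa\sqrt n)$. Cauchy–Schwarz and (3) now give
$$U^2\le h\big(U+2|X|^2\big)\le hU+\tfrac12U^2 .$$
So $U\le2h$. Using (12) once more,
$$\|e\|_\infty\le\sum_{x\in X}|\hat e(x)|\le\frac{2U}{\rho^2}\le\frac{4h}{\rho^2}\le5\kappa.\tag{13}$$

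### Step 4. There are few exceptional characters

Let $\mathcal E=\{\xi\ne0:|g(\xi)|\ge3\}$. By (13) and (7), $|f|\ge\rho-5\kappa\ge r-7\kappa$ everywhere. So (1) gives $b(\xi)\le7\kappa\sqrt n$ for all $\xi\ne0$. For $\xi\in\mathcal E$ we have $|f(\xi)|\ge3\rho-5\kappa$, and hence $b(\xi)\le-3n$.

The mean of $b^5$ counts the zero-sum $5$-tuples in $H$, so it is nonnegative. Thus
$$0\le\sum_\xi b(\xi)^5\le h^5+N(7\kappa\sqrt n)^5-|\mathcal E|(3n)^5 .$$
With (3) and $N\le n^2$, this gives $|\mathcal E|+1\le\kappa^5$.

Let $A\le G$ be a subspace that is maximal subject to $A\cap\mathcal E=\emptyset$. Every other coset of $A$ meets $\mathcal E$, so
$$|A|\ge N/\kappa^5.\tag{14}$$

### Step 5. Divisibility

Let $I_\pm$ be the set of integers within $5\kappa$ of $\pm\rho$, and let
$$P(Y)=\prod_{a\in I_+\cup I_-}(Y-a).$$
By (13), $P(f(\xi))=0$ for all $\xi\in A\setminus\{0\}$. The function $P(f)$ is an integer combination of characters, and each character sums to $0$ or $|A|$ over $A$. Therefore $|A|$ divides
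$$\sum_{\xi\in A}P(f(\xi))=P(n)\ne0 .$$

We now bound the $2$-adic valuation $v_2(P(n))$. Choose $a_\pm\in I_\pm$ to maximise $v_2(n-a)$ on $I_\pm$, and call the maximum $m_\pm$. For every other $a\in I_\pm$ we have $v_2(n-a)\le v_2(a-a_\pm)$. The product of the numbers $|a-a_\pm|$ over these $a$ has the form $i!\,j!$ with $i+j\le10\kappa$, and $v_2(i!\,j!)\le i+j$. Hence
$$v_2(P(n))\le m_++m_-+20\kappa .$$

The larger of $2^{m_+}$ and $2^{m_-}$ is at most $2n$. The smaller divides $a_+-a_-$, so it is at most $3\sqrt n$. Since $|A|$ is a power of two, (14) gives
$$N/\kappa^5\le|A|\le6n^{3/2}2^{20\kappa}\le17N^{3/4}2^{20\kappa}.$$
As $N^{1/4}=2^{250\kappa}$, this says $2^{230\kappa}\le17\kappa^5$, which is false for $\kappa\ge10$. Theorem 1 follows. ∎

## 5. Proof of Theorem 2

**Lemma 6.** Let $t\ge2$, and let $V:G\to\mathbb Z$ take only odd values. Put $a_\xi=|\hat V(\xi)|$ and $\alpha=a_0$. If $\alpha\le\frac14$ and $a_\xi\le1$ for all $\xi$, then
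$$\Sigma:=\sum_{\xi\ne0}a_\xi^2(2-a_\xi)^2\ge1+4\alpha .$$

*Proof.* Let $\mu=\mathbb EV^2=\sum_\xi a_\xi^2$, so $\mu\ge1$. We first show that
$$\mu\ge2a_\xi+2a_\eta-1\qquad(\xi\ne\eta).\tag{15}$$
Choose signs so that $w=\pm\chi_\xi\pm\chi_\eta$ satisfies $\mathbb E(Vw)=a_\xi+a_\eta$. Then $|w|\le2$ and $\mathbb E|w|=1$. Since $V$ is odd, $(|V|-1)(|V|-3)\ge0$, that is, $|V|-1\le(V^2-1)/4$. So
$$a_\xi+a_\eta\le1+2\,\mathbb E(|V|-1)\le1+\frac{\mu-1}2,$$
which is (15).

Let $a\ge a'$ be the two largest of the numbers $a_\xi$ with $\xi\neq0$. If $a\le\frac12$, then $\Sigma\ge\frac94(1-\alpha^2)>2$, and we are done.

Suppose that $a>\frac12$. Put $\delta=1-a$ and $\gamma=\max(a',\alpha,\delta)$. Then $\alpha\le\gamma\le a$, so $\delta\le\min(\gamma,1-\gamma)$. By (15) and $\mu\ge1$, we have $\mu\ge2a+2\gamma-1$. Equivalently, $\mu-a^2\ge2\gamma-\delta^2$. Separating the term of $\Sigma$ that corresponds to $a$,
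$$\Sigma\ge a^2(2-a)^2+(\mu-a^2-\alpha^2)(2-\gamma)^2\ge(1-\delta^2)^2+(2\gamma-\delta^2-\alpha^2)(2-\gamma)^2 .$$
The last expression decreases in $\delta\in[0,1]$, so we may replace $\delta$ by $\min(\gamma,1-\gamma)$.

If $\frac12\le\gamma\le1$, we get
$$\Sigma\ge(4\gamma-1-\alpha^2)(2-\gamma)^2 .$$
The right side is positive and log-concave in $\gamma$ on $[\frac12,1]$. Its endpoint values are $\frac94(1-\alpha^2)$ and $3-\alpha^2$, and both exceed $2$.

If $\alpha\le\gamma\le\frac12$, we get
$$\Sigma\ge1+8\gamma-14\gamma^2+6\gamma^3-\alpha^2(2-\gamma)^2 .$$
The right side is concave in $\gamma$ on $[\alpha,\frac12]$. At $\gamma=\frac12$ it equals $\frac94(1-\alpha^2)>2$. At $\gamma=\alpha$ it equals
$$1+4\alpha+\alpha(4-18\alpha+10\alpha^2-\alpha^3).$$
The bracket decreases on $[0,\frac14]$ and equals $\frac7{64}$ at $\alpha=\frac14$. So $\Sigma\ge1+4\alpha$ in all cases. ∎

*Proof of Theorem 2.* Write $t=4m-1$ and $q=2^m\ge16$, so that $N=q^4/2$. We must show that $s(t)\le q^2-q/4$. Subsets of Sidon sets are Sidon, so it suffices to exclude a Sidon set $S$ of size exactly
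$$n=q^2-k,\qquad k=q/4-1\ge3 .$$

For $\xi\ne0$, write $f(\xi)/q=g(\xi)+\varepsilon(\xi)$, where $g(\xi)$ is an odd integer and $|\varepsilon(\xi)|\le1$. Let $A\le G$ be any subspace of size $2q$, and define
$$V(x)=-\frac kq+\sum_{\xi\in A\setminus\{0\}}\varepsilon(\xi)\chi_\xi(x).$$
We have $\sum_{\xi\in A}f(\xi)\chi_\xi(x)=2q\,|S\cap(x+A^\perp)|$ and $f(0)=q^2-k$. Therefore
$$V(x)=2\,|S\cap(x+A^\perp)|-q-\sum_{\xi\in A\setminus\{0\}}g(\xi)\chi_\xi(x).$$
The last sum has an odd number of odd terms, so $V(x)$ is an odd integer. Thus Lemma 6 applies, with $\alpha=k/q$.

If $a=|\varepsilon(\xi)|$, then $|f(\xi)|/q$ is at distance at least $a$ from $1$. Hence $|f(\xi)^2/q^2-1|\ge a(2-a)$, and Lemma 6 gives
$$\sum_{\xi\in A\setminus\{0\}}\big(f(\xi)^2-q^2\big)^2\ge q^4\Big(1+\frac{4k}q\Big)=2q^3(q-2).$$
Let $Q$ be the mean of $(f(\xi)^2-q^2)^2$ over all $\xi\ne0$. Every nonzero $\xi$ lies in equally many subspaces $A$, so averaging over $A$ gives
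$$(2q-1)\,Q\ge2q^3(q-2).\tag{16}$$

On the other hand, (1) gives $(f^2-q^2)^2=(k+2+2b)^2$ away from $0$. The function $(k+2+2b)^2$ attains its maximum at $0$, so $Q$ is at most its mean over all of $G$. Using $4h=2q^4-4-2n(n-1)$, we get
$$Q\le(k+2)^2+4h=(4k+2)q^2-k(k-2)\le(q-2)q^2 .$$
This contradicts (16). ∎
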